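# Separability of charged fields on Kerr–Newman black holes: Gyromagnetic ratio and a no-go theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separability problem is studied for charged massive fields of spin 1 and 1/2 with gyromagnetic ratio $g$ on a rotating Kerr–Newman black hole. The charged Proca equation is shown to separate for $g=2$. For $g\neq2$, which includes minimal coupling of the vector field, a no-go theorem is proved: apart from one critical ratio of charge to mass, neither the Proca nor the Dirac–Pauli equation has a non-trivial symmetry operator. This holds at each frequency other than the mass threshold, for operators of any order with arbitrary smooth local coefficients. The obstruction is the monodromy of a family of Heun equations. The critical ratio cannot be dropped from the theorem, because the Dirac–Pauli equation with $g=-2$ and charge equal to mass turns out to be separable.

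## 1 Introduction

Much of what is known about waves on rotating black holes rests on separation of variables. On the Kerr–Newman background, separation was achieved for the charged Klein–Gordon equation by Carter [1] and for the Dirac equation by Chandrasekhar and Page [2]. The *neutral* Proca equation followed in 2018, in the work of Frolov, Krtouš, Kubizňák and Santos [3] based on an Ansatz of Lunin [4]; see [5] for the Kerr–Newman case. Recently, Hintz [6] separated the gravito-electromagnetic perturbations of Kerr–Newman, and Dias and Santos [7] separated the massive spin-2 field on Kerr. Both systems had long resisted separation, so the failure of a familiar Ansatz is weak evidence that none exists.

Two basic equations remain: that of a *charged* massive vector field, and the Dirac equation with an anomalous magnetic moment. To our knowledge, neither has been separated on Kerr–Newman and neither has been proved non-separable. We treat both in the present paper.

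We first recall the intrinsic meaning of separability. If a change of unknowns brings an equation to the form $(E_r+E_\theta)\Psi=0$ with commuting radial and angular operators, then $E_\theta$ maps solutions to solutions, and its eigenvalue is the separation constant. More generally, a differential operator $S$ is a *symmetry operator* of $E$ if
$$ES=S'E \tag{1}$$
for some differential operator $S'$. It is *trivial* if $S=\mathrm{const}+TE$ with a differential operator $T$. The known separation constants are eigenvalues of non-trivial symmetry operators (see, e.g., [7, 8]), and by non-separability we mean that no such operator exists.

We use Planck units and signature $(-+++)$. In terms of Boyer–Lindquist coordinates set $x=ia\cos\theta$, $\tau^0=t-a\phi$, $\tau^1=\phi/a$, and
$$\zeta=r-x,\qquad \tilde\zeta=r+x,\qquad \Sigma=\zeta\tilde\zeta,\qquad \Delta_r=r^2-2Mr+a^2+\mathcal Q^2,\qquad \Delta_x=x^2+a^2 .$$
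Here $\mathcal Q^2=Q^2+P^2$ contains the electric and magnetic charges of the hole. The metric, and the potential multiplied by the charge $e$ of the field, are
$$
\begin{aligned}
ds^2&=\Sigma\Big(\frac{dr^2}{\Delta_r}-\frac{dx^2}{\Delta_x}\Big)-\frac{\Delta_r}{\Sigma}(d\tau^0-x^2d\tau^1)^2+\frac{\Delta_x}{\Sigma}(d\tau^0-r^2d\tau^1)^2,\\
A&=-\frac{qr\,(d\tau^0-x^2d\tau^1)+px\,(d\tau^0-r^2d\tau^1)}{\Sigma},\qquad q=eQ,\quad p=ieP .
\end{aligned}\tag{2}
$$
Throughout, $a,\mathcal Q,e\neq0$, $M^2\ge a^2+\mathcal Q^2$, and the field has mass $m>0$. With $D=\nabla-iA$, $F=dA$ and $G_{ab}=D_aW_b-D_bW_a$, the Proca equation [9] and the Dirac–Pauli equation read
$$(EW)_b:=D^aG_{ab}+i(g-1)F_{ab}W^a-m^2W_b=0, \tag{3}$$
$$E\Psi:=\Big(\gamma^aD_a-m-\frac{i(g-2)}{8m}F_{ab}\gamma^a\gamma^b\Big)\Psi=0 . \tag{4}$$
In (3), $g=1$ is minimal coupling and $g=2$ is the tree-level value for the $W$ boson.

We fix a *sector* of fields proportional to $e^{-i\omega t+im_\phi\phi}=e^{ik_A\tau^A}$, $A=0,1$, where $k_0=-\omega$ may be complex, and write $\pi_A=k_A-A_A$. Then $E$ is an operator in $(r,\theta)$. We allow symmetry operators of any order, with smooth coefficients on any connected open set $\Omega\subset\{r>r_+,\ 0<\theta<\pi\}$. No relation between different sectors is assumed, so $S$ may depend on $\omega$ and $m_\phi$ arbitrarily.

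In section 2 we construct a symmetry operator for (3) with $g=2$ and show that its eigenfunctions separate. In section 3 we bring (3) and (4) to a common first-order form, in which (1) implies a Lax equation. Section 4 shows that this equation conflicts with the monodromy of the polarization transport along complex characteristics. The outcome is a no-go theorem: if
$$g\neq2,\qquad |(g-2)e|\neq4m,\qquad \omega^2\neq m^2, \tag{5}$$
then all symmetry operators are trivial. In section 5 we give a separable example with $|(g-2)e|=4m$. Section 6 lists the cases that remain undecided.

## 2 Hidden symmetry and separation for $g=2$

Let $V_r=r^2\partial_{\tau^0}+\partial_{\tau^1}$ and $V_x=x^2\partial_{\tau^0}+\partial_{\tau^1}$. The inverse metric and the principal tensor [10] are
$$\frac1\Sigma\Big(\Delta_r\partial_r^2-\frac{V_r^2}{\Delta_r}-\Delta_x\partial_x^2+\frac{V_x^2}{\Delta_x}\Big),\qquad h=\frac{r\,\partial_r\wedge V_r-x\,\partial_x\wedge V_x}{\Sigma}.$$
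One has $\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a$ with the Killing vector $\xi=\partial_{\tau^0}=(V_r-V_x)/\Sigma$. Two-index tensors act on vectors by $(hW)_a=h_{ab}W^b$.

For $g=2$,
$$EW=(L-m^2)W-D(D\cdot W),\qquad L=D^2-\mathrm{Ric}-2iF ,$$
and the source-free Maxwell equations give
$$E\,DZ=-m^2DZ,\qquad D\cdot EW=-m^2D\cdot W \tag{6}$$
for all scalars $Z$ and vectors $W$. On each of the planes spanned by $\partial_r,V_r$ and by $\partial_x,V_x$, the Ricci tensor is a multiple of the identity and $F$ is a multiple of $h$. Hence both commute with $h$, and
$$L(hW)=hLW+2D(\xi\cdot W)-2\xi\,(D\cdot W). \tag{7}$$
Define
$$\mathcal SW:=hW-DZ,\qquad m^2Z:=D\cdot(hW)-2\,\xi\cdot W . \tag{8}$$
An operator of the same type is used in [7] for the neutral spin-2 field. By (6) and (7),
$$E\mathcal SW=hEW-m^{-2}(hD-2\xi)(D\cdot EW),$$
so $\mathcal S$ is a symmetry operator.

A solution of (3) with $\mathcal SW=\nu W$, $\nu\ne0$, satisfies
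$$(h-\nu)W=DZ,\qquad D\cdot W=0,\qquad D^2Z-2\,\xi\cdot W=m^2Z . \tag{9}$$
The first relation is the gauge-covariant form of the Ansatz of [3, 4]. Conversely, (9), (7) and $LDZ=DD^2Z$ give $(h-\nu)(L-m^2)W=0$. So (9) characterizes the eigenfunctions wherever $h-\nu$ is invertible.

Let $y$ stand for $r$ or $x$, and put
$$N_y=y^2-\nu^2,\qquad K_r=\pi(V_r)=k_0r^2+qr+k_1,\qquad K_x=\pi(V_x)=k_0x^2-px+k_1 .$$
The tensor $h$ interchanges the components $\Delta_yW_y$ and $W(V_y)$ and multiplies them by $y$. Where $N_rN_x\ne0$, the first relation in (9) therefore gives
$$\Delta_yW_y=\frac{\nu\Delta_y\partial_yZ+iyK_yZ}{N_y},\qquad W(V_y)=\frac{y\Delta_y\partial_yZ+i\nu K_yZ}{N_y}. \tag{10}$$
We introduce the ordinary differential operators
$$C_y=N_y\,\partial_y\frac{\Delta_y}{N_y}\partial_y+\frac{K_y^2}{\Delta_y}-m^2N_y-\frac{2i\nu K_y}{N_y}+i\Big(k_0\nu-\frac{k_1}{\nu}\Big).$$
The charges drop out of $yK_y'-K_y=k_0y^2-k_1$. Using this, we obtain from (10)
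$$\Sigma\,D\cdot W=\nu\Big(\frac{C_r}{N_r}-\frac{C_x}{N_x}\Big)Z,\qquad \Sigma\,(D^2Z-2\xi\cdot W-m^2Z)=(C_r-C_x)Z .$$
Since $N_r-N_x=\Sigma\neq0$, the last two relations in (9) are equivalent to
$$C_rZ=0,\qquad C_xZ=0 . \tag{11}$$
Thus **the charged Proca equation with $g=2$ separates**. In every sector, the local solutions with $\mathcal SW=\nu W$ are exactly the fields (10), where $Z$ is a sum of products of solutions of the radial and angular equations (11). Every $\nu\neq0$ occurs, so $\mathcal S$ is non-trivial.

## 3 First-order systems and a Lax equation

For general $g$ we use characteristic coordinates, as in [6]. Put
$$R=\sqrt{\Delta_r},\qquad X=a\sin\theta,\qquad e^u=\tfrac12(r-M+R),\qquad z=\tfrac12(u+i\theta),\qquad \bar z=\tfrac12(u-i\theta).$$
The $(r,\theta)$ part of the metric is $4\Sigma\,dz\,d\bar z$, and
$$\partial:=\partial_z=R\partial_r-i\partial_\theta,\qquad \bar\partial:=\partial_{\bar z}=R\partial_r+i\partial_\theta .$$
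With $v=e^z$, $w=e^{\bar z}$ and $\delta=(M^2-a^2-\mathcal Q^2)/4$ we have
$$r=M+vw+\frac{\delta}{vw},\qquad x=\frac{ia}2\Big(\frac vw+\frac wv\Big),\qquad R=\bar\partial r,\qquad X=\bar\partial x . \tag{12}$$
These functions belong to the field $\mathbb F=\mathbb C(v,w)$. The variables $v,w$ will later be treated as independent.

In Appendix A both field equations are rewritten for a vector $U=(\psi,\eta,\tilde\psi)$. For (3), each block consists of three components of $W$ and $G$. For (4), $\psi$ and $\tilde\psi$ have two components each and $\eta$ is absent. The resulting systems have the following properties.

(i) They express $\bar\partial\psi$, $\partial\eta$, $\bar\partial\eta$ and $\partial\tilde\psi$ linearly through $U$, with coefficients in $\mathbb F$ that are regular on $\Omega$. With $\chi=(\eta,\tilde\psi)$ they contain the subsystem
$$\bar\partial\psi=a_{11}\psi+a_{12}\chi,\qquad \partial\chi=a_{21}\psi+a_{22}\chi . \tag{13}$$
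For unknowns in a module on which $\partial$ is injective, (13) implies the full system.

(ii) For (4) one has $a_{11}=\Gamma$, and for (3) one has $a_{11}=\mathrm{Sym}^2\Gamma-\frac12\bar\partial\ln(RX)$. Here $\mathrm{Sym}^2$ is the three-dimensional representation of $sl_2$, and
$$\Gamma=\begin{pmatrix}0&c_+\,\zeta/\tilde\zeta^2\\ c_-\,\tilde\zeta/\zeta^2&0\end{pmatrix},\qquad c_\pm=\frac{(g-2)(q\mp p)}{4m}. \tag{14}$$

(iii) Let $b$ be the coefficient matrix of $\psi$ in $\partial\eta$ for (3), or in $\partial\tilde\psi$ for (4). It is invertible wherever $m^2+\pi_A\pi^A\neq0$.

The same holds for the *mirror system*, obtained by interchanging $z$ with $\bar z$ and $\psi$ with $\tilde\psi$.

By (i) and induction on the order, every linear differential expression in the field equals, modulo the field equation, a finite linear combination of the components of
$$\partial^j\psi,\qquad \eta,\qquad \bar\partial^j\tilde\psi\qquad(j\ge0). \tag{15}$$
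We call such a combination a *normal form*.

We now solve (13) by formal pseudo-differential operators $\mathbf T=\sum_{j\le n}T_j\partial^j$. Their coefficients are functions that are smooth on $\Omega$ outside the zero set of some non-zero polynomial in $v,w$. Set
$$\mathbf U=\begin{pmatrix}1\\(\partial-a_{22})^{-1}a_{21}\end{pmatrix},\qquad \boldsymbol\Gamma=a_{11}+a_{12}(\partial-a_{22})^{-1}a_{21}.$$
On rows of such operators, let $\partial$ act by left multiplication and let $\bar\partial$ act by $\mathbf T\mapsto\mathbf T_{\bar z}+\mathbf T\boldsymbol\Gamma$, where the subscript denotes differentiation of the coefficients. The two actions commute, $\partial$ is invertible, and $\bar\partial$ does not raise the order. By (i), $\mathbf U$ solves the field equation in this module.

By (1), a symmetry operator $S$ maps $\mathbf U$ to another solution. Let $\mathbf S$ be the $\psi$-block of that solution. The second equation in (13) shows that the solution equals $\mathbf U\mathbf S$, and the first gives the Lax equation
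$$\mathbf S_{\bar z}=[\boldsymbol\Gamma,\mathbf S]. \tag{16}$$
The mirror system gives in the same way series $\tilde{\mathbf U}$ and $\tilde{\mathbf S}$ in powers of $\bar\partial$.

No information is lost in passing from $S$ to $\mathbf S$, because of the following property.

(iv) If $\omega^2\neq m^2$, the components of (15), evaluated on $\mathbf U$, are linearly independent over $\mathbb F$.

To see this, we use orthonormal frame components for (3) and the variables of (A3) for (4). We also replace $\partial,\bar\partial$ by $\Sigma^{-1/2}\partial,\ \Sigma^{-1/2}\bar\partial$. These changes act on the list (15) by an invertible triangular transformation.

The coefficients of the system are now holomorphic in $1/r$ at $r=\infty$. The connection coefficients and $F$ tend to zero there, and the frame components of $\pi$ tend to $(-\omega,0)$. The rescaled derivatives map functions holomorphic in $1/r$ to functions that are $O(1/r)$. Hence setting $1/r=0$ is a homomorphism to commutative Laurent series in the symbol $\lambda$ of $\Sigma^{-1/2}\partial$.

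The image of $\mathbf U$ solves the free field equation in flat space, and therefore the Klein–Gordon equation. So $\Sigma^{-1/2}\bar\partial$ acts on it as $(m^2-\omega^2)/\lambda$. By (iii) and its mirror version, the blocks (15) for (3) become invertible matrices times
$$\lambda^j,\qquad\lambda^{-1},\qquad\lambda^{-2-j},$$
respectively. For (4) the powers are $\lambda^j$ and $\lambda^{-1-j}$. All these powers are different. Thus every finite set of the rows in question has a maximal minor of coefficients with a non-zero limit, which proves (iv).

## 4 No-go theorem

From now on we assume (5). The Lax equation is analyzed in three steps:

1. We show that the monodromy of $\bar\partial-\Gamma$ along the lines $v=\mathrm{const}$ is large and changes with $v$.
2. We show that $\mathbf S$ continues analytically and that its branches span a finite-dimensional space.
3. We show that these two facts are compatible only for trivial $S$.

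The use of monodromy as an obstruction to conserved quantities goes back, for Hamiltonian systems, to Ziglin [11]; see also [12].

**4.1 A family of Heun equations**

Fix $v$ and consider $\bar\partial(\alpha,\beta)^T=\Gamma(\alpha,\beta)^T$ on the Riemann sphere of the variable $w$. By (12), $w\zeta$ and $w\tilde\zeta$ are the quadratic polynomials
$$f_\mp(w)=\Big(v\mp\frac{ia}{2v}\Big)w^2+Mw+\Big(\frac\delta v\mp\frac{iav}2\Big),$$
respectively. The system reads
$$\frac{d\alpha}{dw}=c_+\frac{f_-}{f_+^2}\,\beta,\qquad \frac{d\beta}{dw}=c_-\frac{f_+}{f_-^2}\,\alpha . \tag{17}$$
The discriminants of $f_\mp$ are $2a^2+\mathcal Q^2\pm2ia(v^2+\delta v^{-2})$, and the polarized discriminant of the pair is $\mathcal Q^2$. The cross-ratio $\varrho$ of the four roots therefore obeys
$$\Big(\frac{1+\varrho}{1-\varrho}\Big)^2=\frac{\mathcal Q^4}{(2a^2+\mathcal Q^2)^2+4a^2(v^2+\delta v^{-2})^2}. \tag{18}$$
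This is not constant, since $a\mathcal Q\neq0$. For all but finitely many $v$, the roots $w_1,\dots,w_4$ are distinct and differ from $0$ and $\infty$. We consider only such $v$.

As $c_\pm\neq0$, we can eliminate $\alpha$. With a dot for $\bar\partial$, we obtain
$$\ddot\beta+\Big(2\frac{\dot\zeta}{\zeta}-\frac{\dot{\tilde\zeta}}{\tilde\zeta}\Big)\dot\beta-\frac{c_+c_-}{\zeta\tilde\zeta}\,\beta=0 . \tag{19}$$
By (17), $w=0$ and $w=\infty$ are ordinary points. So (19) is a Heun equation, with exponents $(-1,0)$ at the zeros of $\zeta$ and $(0,2)$ at the zeros of $\tilde\zeta$.

At a zero of $\zeta$, substitution of a Laurent series shows that a logarithm-free solution with exponent $-1$ exists only if $\ddot\zeta\tilde\zeta-\dot\zeta\dot{\tilde\zeta}+c_+c_-$ vanishes there. From $\ddot\zeta=\zeta-M$ and $\dot\zeta\dot{\tilde\zeta}=\Delta_r-\Delta_x$ we get $\ddot\zeta\tilde\zeta-\dot\zeta\dot{\tilde\zeta}=M\zeta-\mathcal Q^2$. The obstruction thus equals
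$$c_+c_--\mathcal Q^2=\mathcal Q^2\Big(\frac{(g-2)^2e^2}{16m^2}-1\Big)\neq0 . \tag{20}$$
The same calculation applies to $\alpha$ at the zeros of $\tilde\zeta$. Hence all four local monodromies are unipotent and different from the identity.

If they had a common invariant line, (19) would have a non-zero single-valued solution. At each $w_j$ this solution would belong to the larger exponent. It would then be holomorphic on the sphere and vanish at the zeros of $\tilde\zeta$, which is impossible. So the Zariski closure of the monodromy group contains two different one-parameter unipotent subgroups, and we conclude:

(a) *The monodromy group of (17) is Zariski dense in $SL(2,\mathbb C)$.*

Suppose next that the traces of all monodromy matrices were independent of $v$ near some $v_0$. Irreducible representations with equal characters are equivalent. The intertwining matrix is unique up to a factor and can therefore be chosen holomorphic in $v$. So (19) has a basis $\beta_1,\beta_2$, holomorphic in $v$, whose monodromy does not depend on $v$. Put $\varphi=\beta_1/\beta_2$ and
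$$\Xi=\frac{\partial_v\varphi}{\partial_w\varphi}\,\partial_w .$$
This vector field is unchanged by constant Möbius transformations of $\varphi$. It is therefore single-valued, and it is holomorphic at ordinary points.

Near $w_j$, a constant Möbius transformation gives
$$\varphi=\ln(w-w_j)+(w-w_j)^{-k}\varphi_0(v,w),\qquad k\in\{1,2\},$$
with $\varphi_0$ holomorphic and non-zero. It follows that $\partial_v\varphi/\partial_w\varphi=-dw_j/dv+O(w-w_j)$. Thus $\Xi$ is holomorphic on the whole sphere, and the four points move by the Möbius flow of $-\Xi$. Their cross-ratio is then constant, contrary to (18). This proves:

(b) *Near each admissible $v_0$, the monodromy matrix of some loop has a non-constant trace.*

**4.2 Analytic continuation of symmetry operators**

Let $S$ be a symmetry operator on $\Omega$. Write the components of $U$, evaluated on the transformed field, in normal form. This gives a finite list $C$ of smooth coefficients. Let $\mathcal N$ be the module of functions that they generate over the ring $\mathbb F[\partial,\bar\partial]$.

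Write $\mathbf S=\sum_{j\le n}\sigma_j\partial^j$. Each $\sigma_j$ is $\mathbb F$-linear in $C$. Conversely, by (iv), $C$ is $\mathbb F$-linear in finitely many coefficients of $\mathbf U\mathbf S$. So $\mathcal N$ is generated by the entries of $\sigma_n,\dots,\sigma_{-k}$ for some $k$. Let $\mathcal N_j$ be the submodule generated by the entries of all $\sigma_i$ with $i\geq j$. Since $\boldsymbol\Gamma$ has order zero, (16) gives
$$\bar\partial\sigma_j\equiv[a_{11},\sigma_j]\pmod{\mathcal N_{j+1}} . \tag{21}$$

We use two standard facts about finitely generated modules over this filtered ring, whose graded ring is $\mathbb F[\lambda,\bar\lambda]$ (see [13, Appendix D]). First, the characteristic variety of a module is the union of those of a submodule and of the quotient. Second, a module whose characteristic variety is contained in the origin has finite dimension over $\mathbb F$.

By (21), each $\mathcal N_j/\mathcal N_{j+1}$ has its characteristic variety in $\{\bar\lambda=0\}$. The same is then true of $\mathcal N$. The mirror argument places this variety in $\{\lambda=0\}$. Hence $\dim_{\mathbb F}\mathcal N<\infty$.

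A basis $\mathbf f$ of $\mathcal N$ satisfies $\partial\mathbf f=J_1\mathbf f$ and $\bar\partial\mathbf f=J_2\mathbf f$ with matrices $J_1,J_2$ over $\mathbb F$. This connection is flat, because the entries of $\mathbf f$ are independent over $\mathbb F$. Let $\mathcal Z\subset(\mathbb C^*)^2$ be an algebraic curve that contains the zeros of $\Sigma RX$ and all poles of $J_1$, $J_2$, the coefficients of the field system, and the coefficients expressing $C$ through $\mathbf f$.

Off $\mathcal Z$, the vector $\mathbf f$ is locally the restriction of a holomorphic solution of the flat system. Consequently all coefficients of $\mathbf S$ continue analytically along every path that avoids $\mathcal Z$. Since the flat system has a finite-dimensional solution space, we obtain:

(c) *The branches of $\mathbf S$ at a point of $\Omega\setminus\mathcal Z$ span a finite-dimensional complex vector space $\mathcal V$ of solutions of (16).*

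**4.3 Triviality of the symmetry operators**

Choose $(v_0,w_0)\in\Omega\setminus\mathcal Z$ with $v_0$ admissible in the sense of section 4.1. Such points are dense in $\Omega$. The line $v=v_0$ meets $\mathcal Z$ in a finite set, so every monodromy matrix $\mathsf m_\ell(v)$ of (17) is realized by a loop $\ell$ at $w_0$ that avoids $\mathcal Z$, $0$ and $\infty$.

Solve $\boldsymbol\Phi_{\bar z}=\boldsymbol\Gamma\boldsymbol\Phi$ along $\ell$, with $\boldsymbol\Phi=1$ at $w=w_0$. This is a recursive sequence of linear ordinary differential equations, with solutions holomorphic in $v$ near $v_0$. The value at the end of the loop is
$$\mathbf M_\ell=M_\ell(v)+O(\partial^{-1}).$$
By (ii), $M_\ell=\mathsf m_\ell$ for (4) and $M_\ell=\pm\mathrm{Sym}^2\mathsf m_\ell$ for (3). For every solution $\mathbf T$ of (16), $\boldsymbol\Phi^{-1}\mathbf T\boldsymbol\Phi$ is independent of $w$. We may therefore identify the elements of $\mathcal V$ with their values at $w=w_0$. Continuation along $\ell$ then acts on $\mathcal V$ by conjugation with $\mathbf M_\ell$.

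Let $\mathbf T=T_n\partial^n+T_{n-1}\partial^{n-1}+\dots$ be any element of $\mathcal V$ with $T_n\neq0$, and choose $\ell$ as in (b). By (c), a non-zero polynomial with constant coefficients annihilates $\mathrm{Ad}\,\mathbf M_\ell$ on $\mathcal V$. The same polynomial in $\mathrm{Ad}\,M_\ell(v)$ annihilates $T_n(v)$.

The eigenvalues of $\mathrm{Ad}\,M_\ell(v)$ are $1$ and powers, with non-zero exponent, of a non-constant eigenvalue of $\mathsf m_\ell(v)$. Outside a countable set of $v$, the matrix $\mathsf m_\ell(v)$ has distinct eigenvalues and none of these powers is a root of the polynomial. For such $v$, $T_n(v)$ commutes with $M_\ell(v)$. The argument applies equally to all loops conjugate to $\ell$. By (a), $T_n(v)$ then commutes with the image of a whole non-central conjugacy class of $SL(2,\mathbb C)$. Such a class generates the group, so Schur's lemma shows that *every element of $\mathcal V$ has a scalar leading coefficient*.

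Now $\mathbf M_\ell\mathbf T\mathbf M_\ell^{-1}-\mathbf T$ lies in $\mathcal V$ and has order at most $n-1$. Its coefficient of $\partial^{n-1}$ is
$$\big([M_\ell,T_{n-1}]-nT_n\,\partial M_\ell\big)M_\ell^{-1}.$$
This matrix must be scalar. It is also traceless, because $\det M_\ell$ is constant. Hence it vanishes:
$$nT_n\,\partial M_\ell=[M_\ell,T_{n-1}]. \tag{22}$$
The trace of (22) contradicts (b) unless $n=0$.

We conclude that, on $\Omega$,
$$\mathbf S=\sigma+O(\partial^{-1}),\qquad \sigma\ \text{scalar},\qquad \bar\partial\sigma=0, \tag{23}$$
and that $\sigma=0$ implies $\mathbf S=0$. Likewise $\tilde{\mathbf S}=\tilde\sigma+O(\bar\partial^{-1})$ with $\tilde\sigma$ scalar and $\partial\tilde\sigma=0$. Both $\sigma$ and $\tilde\sigma$ belong to the list $C$ and are therefore smooth.

It remains to compare them. For (3), consider the normal form of the $\eta$-block of the transformed field. On $\mathbf U$ it has negative order, as do $\eta$ and $\bar\partial^j\tilde\psi$. So it contains no term $\partial^j\psi$. By the mirror argument it contains no term $\bar\partial^j\tilde\psi$, and it thus equals $C_\eta\eta$ for a matrix $C_\eta$. On $\mathbf U$ we have $\eta=b\,\partial^{-1}+\dots$, so that $C_\eta b=b\sigma$. The function $m^2+\pi_A\pi^A$ tends to $m^2-\omega^2\ne0$ at infinity, and (iii) gives $C_\eta=\sigma$. In the same way $C_\eta=\tilde\sigma$.

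For (4), the same comparison of orders shows that the $\tilde\psi$-block of the transformed field has the normal form $\tilde\sigma\tilde\psi$. Evaluation on $\mathbf U$ gives $\tilde\sigma b=b\sigma$.

In both cases $\sigma=\tilde\sigma$. This function is annihilated by $\partial$ and by $\bar\partial$, so it is constant. Applying (23) to the symmetry operator $S-\sigma$, we see that $S-\sigma$ annihilates $\mathbf U$. By (iv) its normal form vanishes, which means $S=\sigma+TE$.

Property (a) also excludes a decoupled equation of Teukolsky type. Let $Y$ be a scalar linear differential expression in the field, with coefficients algebraic in $r$ and $\cos\theta$, that does not vanish modulo the field equation. Suppose that
$$(\partial\bar\partial+\kappa_1\partial+\kappa_2\bar\partial+\kappa_0)\,Y=0 \tag{24}$$
modulo the field equation, with smooth $\kappa_i$. By (iv), $Y$ evaluated on $\mathbf U$ has a non-zero leading row $Y_n$. The highest order of (24) gives $\bar\partial Y_n+Y_na_{11}=-\kappa_1Y_n$. So the line spanned by $Y_n$ is an algebraic solution of the Riccati system associated with $a_{11}$. For generic $v$ it is fixed by a subgroup of finite index of the monodromy group. By (a) this subgroup is still Zariski dense and acts irreducibly, a contradiction. Altogether we have proved the

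**No-go theorem:**
*Let $a,\mathcal Q,e\neq0$, $m>0$, $g\neq2$ and $|(g-2)e|\neq4m$. Consider the Proca equation (3) or the Dirac–Pauli equation (4) in any sector with $\omega^2\neq m^2$. Then every symmetry operator, of any order and with smooth coefficients on any connected open set $\Omega$, is trivial. Moreover, no linear differential expression in the field with algebraic coefficients satisfies a decoupled equation (24), unless it vanishes modulo the field equation.*

Together with section 2, this shows that $g=2$ is the only gyromagnetic ratio for which the charged Proca equation separates for all charges and masses. The minimally coupled equation is non-separable whenever $|e|\neq4m$.

## 5 The critical coupling

For $|(g-2)e|=4m$ the obstruction (20) vanishes. Up to conventions, $\Gamma$ is then the matrix that couples gravitational and electromagnetic waves in [6], and Hintz's integrating factor applies to it. We use that factor to show that the second condition in (5) cannot be omitted.

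Consider (4) with $P=0$, $g=-2$ and $|e|=m$. The equation involves $e$ and $Q$ only through $eQ$ and $Q^2$, so we may assume $q=-mQ$. Then $c_\pm=Q$. Put
$$H=\begin{pmatrix}M\zeta-Q^2&-Q(R-X)\\-Q(R+X)&M\tilde\zeta-Q^2\end{pmatrix},\qquad d=\frac{\mathrm{diag}(\zeta^{-1},\tilde\zeta^{-1})}{\sqrt{M^2-Q^2}} .$$
Direct calculation gives
$$\det(Hd)=1,\qquad \bar\partial(Hd)=-Hd\,\Gamma,\qquad \partial(dH)=-\Gamma^TdH .$$
In the variables $\psi'=Hd\,\psi$ and $\tilde\psi'=(dH)^{-1}\tilde\psi$, the system (A3) becomes
$$\bar\partial\psi'=B'\tilde\psi',\qquad \partial\tilde\psi'=\mathrm{adj}(B')\,\psi',\qquad B'=\frac{H\hat BH}{(M^2-Q^2)\Sigma}.$$
Here $\hat B$ is the matrix $B$ of (A3) with its diagonal entries interchanged. We have $H\hat BH=\mathrm{tr}(\hat BH)H-\det(H)\,\mathrm{adj}\hat B$ and
$$\mathrm{tr}(\hat BH)=2(mM-Qk_0)\Sigma-2Q(mQ+q)\,r .$$
The last term vanishes, so that
$$B'=\frac{2(mM-Qk_0)}{M^2-Q^2}\,H-\mathrm{adj}\hat B=B_r(r)+B_\theta(\theta).$$
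In terms of the Pauli matrices $\mathsf s_j$, the matrix $B_r$ is a combination of $1$ and $\mathsf s_1$, and $B_\theta$ is a combination of $\mathsf s_2$ and $\mathsf s_3$. The equation now reads
$$R\,\partial_r\begin{pmatrix}\psi'\\ \tilde\psi'\end{pmatrix}=(\mathcal R+\Theta)\begin{pmatrix}\psi'\\ \tilde\psi'\end{pmatrix},\qquad \mathcal R=\begin{pmatrix}0&B_r\\ \mathrm{adj}B_r&0\end{pmatrix},\qquad \Theta=\begin{pmatrix}-i\partial_\theta&B_\theta\\-B_\theta&i\partial_\theta\end{pmatrix}.$$
As in [6], $\mathcal R$ and $\Theta$ anticommute. Hence the purely angular operator $\Theta^2$ is a symmetry operator. It is non-trivial, because analytic data on $r=\mathrm{const}$ can be prescribed freely. On each of its eigenspaces the equation is an ordinary system in $r$. So **the Dirac–Pauli equation with $g=-2$ and $|e|=m$ separates** on the electrically charged black hole.

## 6 Concluding remarks

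We have separated the charged Proca equation for $g=2$, and under (5) we have excluded all non-trivial symmetry operators for spin 1 and spin 1/2. The Killing tensor of the background is present for every $g$. What fails for $g\neq2$ is the compatibility of the spin transport with it. By (22), a symmetry operator of positive order would make the Heun family (19) isomonodromic, and by (18) the rotation of the hole prevents this.

Two cases remain undecided. The first is the threshold $\omega^2=m^2$, where our proof of (iv) does not apply. The second is the critical coupling, apart from the example of section 5. There the leading monodromy is trivial, and lower-order terms of $\mathbf M_\ell$ would have to be examined. The theorem also says nothing about symmetries that are non-local in $(r,\theta)$.

Sections 4.2 and 4.3 use only properties (i)–(iv), (a) and (b). The same test should therefore be applicable to other coupled systems on stationary axisymmetric backgrounds.

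## Appendix A. Derivation of the first-order systems

Put $s=g-2$ and $\rho=RX$, so that $\rho^2=-\det g_{AB}$. We use the coframe
$$\vartheta^0=\frac{R\,(d\tau^0-x^2d\tau^1)}{\sqrt\Sigma},\qquad \vartheta^1=\frac{X\,(d\tau^0-r^2d\tau^1)}{\sqrt\Sigma},\qquad \vartheta^\pm=\vartheta^1\pm\vartheta^0 .$$
The forms $\vartheta^\pm$ are null and have scalar product $2$. On forms $\alpha_Ad\tau^A$, the covariant derivative in a direction $i\in\{z,\bar z\}$ is $\partial_i\alpha_A-\frac12(\partial_ig_{AB})\alpha^B$. This gives
$$\nabla_{\bar z}\vartheta^\pm=\pm\tfrac12\,\bar\partial\ln(\zeta/\tilde\zeta)\,\vartheta^\pm,\qquad \nabla_z\vartheta^\pm=\mp\tfrac12\,\partial\ln(\zeta/\tilde\zeta)\,\vartheta^\pm . \tag{A1}$$
The only non-zero components of $F$ are $F_{iA}=-F_{Ai}=\partial_iA_A$. From (2),
$$
\begin{aligned}
F_{\bar zA}d\tau^A&=\frac{\sqrt\Sigma}2\Big(\frac{q-p}{\tilde\zeta^2}\vartheta^+-\frac{q+p}{\zeta^2}\vartheta^-\Big),\\
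F_{zA}d\tau^A&=\frac{\sqrt\Sigma}2\Big(\frac{q+p}{\zeta^2}\vartheta^+-\frac{q-p}{\tilde\zeta^2}\vartheta^-\Big),\\
\pi_Ad\tau^A&=\frac1{\sqrt\Sigma}\Big(\frac{K_r}R\vartheta^0-\frac{K_x}X\vartheta^1\Big).
\end{aligned}\tag{A2}
$$

*Dirac–Pauli equation.* With $\mathsf s_\pm=(\mathsf s_1\pm i\mathsf s_2)/2$ we choose, in $2\times2$ blocks,
$$\gamma^z=\frac1{\sqrt\Sigma}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \gamma^{\bar z}=\frac1{\sqrt\Sigma}\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \gamma(\vartheta^\pm)=\mp2i\begin{pmatrix}\mathsf s_\pm&0\\0&-\mathsf s_\pm\end{pmatrix}.$$
The spin connection contributes the term $\gamma^i\partial_i\ln(\rho^{1/2}\Sigma^{1/4})$ and the boosts (A1). Both are removed by the substitution
$$\Psi=\rho^{-1/2}\big(\zeta^{-1/2}\psi_1,\ \tilde\zeta^{-1/2}\psi_2,\ \tilde\zeta^{-1/2}\tilde\psi_1,\ \zeta^{-1/2}\tilde\psi_2\big)^T .$$
Using $F_{ab}\gamma^a\gamma^b=2\gamma^iF_{iA}\gamma^A$ and (A2), we find that (4) becomes
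$$
\begin{gathered}
\bar\partial\psi=\Gamma\psi+B\tilde\psi,\qquad \partial\tilde\psi=\mathrm{adj}(B)\,\psi-\Gamma^T\tilde\psi,\\
B=\begin{pmatrix}m\zeta&K_r/R-K_x/X\\K_r/R+K_x/X&m\tilde\zeta\end{pmatrix},
\end{gathered}\tag{A3}
$$
where $\mathrm{adj}$ denotes the adjugate. Since $\det B=\Sigma(m^2+\pi_A\pi^A)$, properties (i)–(iii) follow. They hold for the mirror system because $-\Gamma^T=\mathsf s_2\Gamma\mathsf s_2$.

*Proca equation.* We take $\psi=(G_{zA},W_z)$, $\eta=(W_A,G_{z\bar z})$ and $\tilde\psi=(G_{\bar zA},W_{\bar z})$. The components $G_{AB}=i\pi_AW_B-i\pi_BW_A$ are algebraic in $\eta$. The definition of $G_{zA}$ and the component $(EW)_z=0$ give
$$
\begin{aligned}
\partial W_A&=G_{zA}+i\pi_AW_z,\\
-\frac1\rho\,\partial\Big(\frac{\rho\,G_{z\bar z}}{2\Sigma}\Big)&=i\pi^AG_{zA}+m^2W_z+i(g-1)F_z{}^AW_A .
\end{aligned}\tag{A4}
$$
The coefficient matrix of $\psi$ on the right has determinant $m^2+\pi_A\pi^A$, which is (iii). The mirror images of (A4) give $\bar\partial\eta$.

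The Bianchi identity and the components $(EW)^A=0$ read
$$
\begin{aligned}
\bar\partial G_{zA}-\partial G_{\bar zA}&=i\pi_AG_{z\bar z}+iF_{\bar zA}W_z-iF_{zA}W_{\bar z},\\
\frac{\bar\partial(\rho G_z{}^A)+\partial(\rho G_{\bar z}{}^A)}{\rho}&=2\Sigma\,(m^2W^A-i\pi_BG^{BA})-i(g-1)(F_{\bar z}{}^AW_z+F_z{}^AW_{\bar z}).
\end{aligned}\tag{A5}
$$
The divergence of (3) is $m^2D\cdot W=-\frac{is}2F^{ab}G_{ab}$. Together with the definition of $G_{z\bar z}$ it gives
$$
\begin{aligned}
\partial W_{\bar z}-\bar\partial W_z&=G_{z\bar z},\\
\frac{\bar\partial(\rho W_z)+\partial(\rho W_{\bar z})}{\rho}&=-2i\Sigma\,\pi^AW_A-\frac{is}{m^2}(F_{\bar z}{}^AG_{zA}+F_z{}^AG_{\bar zA}).
\end{aligned}\tag{A6}
$$
Equations (A5) and (A6) can be solved for $\bar\partial\psi$ and $\partial\tilde\psi$. With (A4) they form the subsystem (13).

Suppose that (13) holds and that $\partial$ is injective. The first equations in (A4)–(A6) imply $\partial(\bar\partial W_A-G_{\bar zA}-i\pi_AW_{\bar z})=0$, so $G$ is the field strength of $W$. The second equation in (A6) then says $D\cdot EW=0$. All other components of $EW$ vanish, so this reduces to $\partial\big(\rho\,(EW)_{\bar z}\big)=0$. Hence the mirror images of (A4) hold, which completes (i).

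To find $a_{11}$, we eliminate $\partial\tilde\psi$ from (A5) and (A6) and keep only the terms in $\psi$:
$$\nabla_{\bar z}(\sqrt\rho\,G_{zA})=-\frac{is}2F_{\bar zA}\sqrt\rho\,W_z,\qquad \bar\partial(\sqrt\rho\,W_z)=-\frac{is}{2m^2}F_{\bar z}{}^A\sqrt\rho\,G_{zA}.$$
Here $\nabla_{\bar z}$ acts on the index $A$ only. By (A1), the forms $\varepsilon^\pm=(\tilde\zeta/\zeta)^{\pm1/2}\vartheta^\pm$ are parallel along $\bar\partial$, and their components lie in $\mathbb F$. By (A2),
$$\frac s{2m}F_{\bar zA}d\tau^A=\Gamma_{12}\,\varepsilon^+-\Gamma_{21}\,\varepsilon^- .$$
The two transport equations are therefore solved by
$$\sqrt\rho\,G_{zA}d\tau^A=-i\alpha^2\varepsilon^++i\beta^2\varepsilon^-,\qquad m\sqrt\rho\,W_z=2\alpha\beta$$
whenever $\bar\partial(\alpha,\beta)^T=\Gamma(\alpha,\beta)^T$. In the corresponding basis for $\psi$, this is (ii). The mirror statements follow from the invariance of (2) under $\theta\to-\theta$.

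## References

[1] B. Carter, Commun. Math. Phys. **10** (1968) 280.

[2] S. Chandrasekhar, Proc. R. Soc. Lond. A **349** (1976) 571; D. N. Page, Phys. Rev. D **14** (1976) 1509.

[3] V. P. Frolov, P. Krtouš, D. Kubizňák and J. E. Santos, Phys. Rev. Lett. **120** (2018) 231103, arXiv:1804.00030.

[4] O. Lunin, *Maxwell's equations in the Myers–Perry geometry*, JHEP **12** (2017) 138.

[5] R. Cayuso et al., *Massive vector fields in Kerr–Newman and Kerr–Sen black hole spacetimes*, arXiv:1912.08224.

[6] P. Hintz, *Perturbations of Kerr–Newman black holes: separation and mode stability*, arXiv:2609.33661.

[7] O. J. C. Dias and J. E. Santos, *Separation of variables for massive spin-2 fields on the Kerr black hole*, arXiv:2610.40780.

[8] B. Carter and R. G. McLenaghan, Phys. Rev. D **19** (1979) 1093.

[9] H. C. Corben and J. Schwinger, Phys. Rev. **58** (1940) 953.

[10] V. P. Frolov, P. Krtouš and D. Kubizňák, Living Rev. Relativ. **20** (2017) 6.

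[11] S. L. Ziglin, Funct. Anal. Appl. **16** (1982) 181.

[12] J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. **8** (2001) 33.

[13] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, Boston, 2008.
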